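# The indivisible beats of quantum algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

A qubit that interacts with the rest of a quantum register is an open system, and it has been argued that its evolution cannot be divided into steps shorter than an entangling gate. We determine exactly when a division valid for all preparations exists. For a qubit coupled to any finite system by any constant Hamiltonian, we prove a dichotomy. If the coupling is a static dephasing, or an isotropic exchange with one effective spin one-half, the evolution is completely positively divisible for every preparation, up to an explicit and optimal time. For every other Hamiltonian, and for almost every pair of instants, some pure preparation forbids even a positive intermediate map. For two qubits we also treat arbitrary time-dependent implementations. Outside three one-parameter families of gates, a splitting of a gate into two entangling parts admits a positive intermediate map for at most four pure states of the partner qubit. We conclude by discussing the role of memory in quantum computation.

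## 1. Introduction

The unitary evolution of a quantum register can be stopped at any instant and resumed from there. For a single qubit of the register, the corresponding property is that its later state can be obtained from its earlier one by a physical map. This property, divisibility, is a standard definition of markovianity for open quantum systems [1–3].

Bonzio and Verrucchi [4] argued that no intermediate dynamical map exists once a two-qubit gate has generated entanglement. The duration of the gate would then be an indivisible beat of the algorithm. Entanglement, however, only invalidates the usual construction of such a map, and does not always exclude its existence. A partial swap with a maximally mixed qubit is divisible until the swap is complete [5], and Ising dephasing is divisible as long as the coherence decreases.

Later work has mostly examined chosen models, such as a noisy CNOT [6], a parity-symmetric two-qubit family [7], and disordered Ising and Heisenberg spin baths [8]. A recent numerical survey found no completely positively divisible pair among random qubit channels of Kraus rank below four [9]. Hamiltonians have also been related to classical multi-time memory [10], which is a different property. To our knowledge, the interactions that allow a division have not been classified, even for two qubits.

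The aim of this article is to give that classification. Theorem 1 covers every constant Hamiltonian on a register of any finite size, and shows that only two types of interaction are divisible for all preparations. Theorem 2 covers every two-qubit gate, however it is implemented. It proves the indivisibility proposed in [4] for all gates outside three explicit families, and shows that it fails within them.

In Sec. 2 we define divisibility and describe the two divisible interactions. In Sec. 3 we turn divisibility into algebraic constraints, which are solved in Sec. 4. Two-qubit gates are treated in Sec. 5, and in Sec. 6 we return to memory and computation.

## 2. Divisible processes in a quantum register

Let $Q$ be a qubit and $R$ the rest of the register, with a Hilbert space ${\cal H}_R$ of finite dimension $m$. We set $\hbar=1$ and $\sigma^z|0\rangle=|0\rangle$. Any Hamiltonian can be written as

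$$H=\mathbb 1\otimes B_0+\sum_{\alpha=x,y,z}\sigma^\alpha\otimes B_\alpha , \tag{1}$$

with Hermitian operators $B_0$ and $\mathbf B=(B_x,B_y,B_z)$. If $R$ is prepared in the state $\omega$, the qubit evolves by

$${\cal E}_{t;\omega}[\rho]={\rm Tr}_R\big[U_t(\rho\otimes\omega)U_t^\dagger\big],\qquad U_t=e^{-iHt}.$$

We write ${\cal E}_{t;\phi}$ when $\omega=|\phi\rangle\langle\phi|$. An *intermediate map* from $s$ to $t$ is a linear trace-preserving map $\Lambda$ such that

$${\cal E}_{t;\omega}=\Lambda\circ{\cal E}_{s;\omega}. \tag{2}$$

We call a pair $0<s<t$ a **cut** if a positive intermediate map exists for every pure state of $R$. This is a weak requirement: $\Lambda$ may depend on $s$, $t$ and the preparation, and need not be completely positive (CP). Positive trace-preserving maps form a compact set, so the set of cuts is closed in $\{0<s<t\}$, and hence measurable.

The relevant time scale is

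$$\tau=\frac{\pi}{2\Delta},\qquad \Delta=\max_{|\mathbf n|=1}\big[\lambda_{\max}(\mathbf n\cdot\mathbf B)-\lambda_{\min}(\mathbf n\cdot\mathbf B)\big]. \tag{3}$$

The qubit interacts with $R$ exactly when $\Delta>0$. The next two calculations extend the known examples recalled above. The main task will be to show that there are no others.

### 2.1 Static dephasing

Consider

$$H=(\mathbf n\cdot\boldsymbol\sigma)\otimes B+\mathbb 1\otimes K,\qquad |\mathbf n|=1,\quad [B,K]=0. \tag{4}$$

The populations along $\mathbf n$ are constant, and the coherence is multiplied by $\chi(t)={\rm Tr}(\omega e^{-2iBt})$. If the eigenvalues $\beta_k$ of $B$ have probabilities $p_k$, then

$$|\chi(t)|^2=\sum_{k,l}p_kp_l\cos 2(\beta_k-\beta_l)t,$$

which does not increase on $[0,\tau]$. Multiplying the coherence by $\chi(t)/\chi(s)$ is therefore a CP intermediate map. If $\chi(s)=0$, the identity serves.

For an equal superposition of two extreme eigenvectors, $|\chi(t)|=|\cos(\Delta t)|$ vanishes at $\tau$ and then revives. Thus $(\tau,t)$ is not a cut for $t$ slightly larger than $\tau$.

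### 2.2 Single-spin exchange

Let $\mathbf S\ne0$ be angular momentum operators on ${\cal H}_R$ containing only the spins $0$ and $1/2$, with any multiplicities. Consider

$$H=g\,\boldsymbol\sigma\cdot\mathbf S+\mathbf c\cdot(\boldsymbol\sigma+2\mathbf S)+\mathbb 1\otimes K,\qquad g\neq0,\quad \mathbf c\in\mathbb R^3,\quad [K,\mathbf S]=0. \tag{5}$$

Here $\Delta=|g|$. The three terms commute and the last two generate local unitaries, so only the first affects divisibility. On the spin-1/2 sector, $\boldsymbol\sigma\cdot\mathbf S={\rm SWAP}-1/2$.

Let $p$ be the weight of that sector in $\omega$. Choose the axes so that ${\rm Tr}(\omega\mathbf S)=(0,0,pq/2)$ with $0\le q\le1$. Put $w=\sin^2gt$ and $\lambda=1-pw$. The map is

$$\langle\sigma^z\rangle\mapsto\lambda\langle\sigma^z\rangle+(1-\lambda)q,\qquad \rho_{01}\mapsto\chi\rho_{01},\qquad \chi=\lambda-ipq\sin gt\cos gt .$$

It is the product of two commuting maps. One is generalized amplitude damping with parameter $\lambda$, which multiplies $\rho_{01}$ by $\sqrt\lambda$. The other is dephasing by the factor $\chi/\sqrt\lambda$. Both families compose by multiplying their parameters.

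On $[0,\tau]$, $w$ increases and $\lambda$ does not. Moreover,

$$\frac{d}{dw}\frac{|\chi|^2}{\lambda}=-p+pq^2\,\frac{\lambda^2-(1-p)}{\lambda^2}\le0 .$$

Hence CP intermediate maps exist on $[0,\tau]$. The value $\lambda=0$ can occur only at $t=\tau$, where the map is constant and is its own intermediate map.

For a pure state with $p=1$, the map is constant at $\tau$ but not immediately afterwards. So $\tau$ is again optimal.

## 3. Pure outputs of dynamical maps

In this section and the next we assume that **the set of cuts has positive Lebesgue measure**. We repeatedly use the fact that a real-analytic function of $(s,t)$ that vanishes on such a set vanishes identically.

### 3.1 Purity cannot be recovered

Suppose that ${\cal E}'=\Lambda\circ{\cal E}$, where ${\cal E},{\cal E}'$ are qubit channels and $\Lambda$ is positive. Let $\kappa$ be the smallest eigenvalue of ${\cal E}'[\mathbb 1/2]$. For every state $\rho$,

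$${\cal E}[\rho]\ \ge\ \det({\cal E}[\rho])\,\mathbb 1\ \ge\ \det({\cal E}[\rho])\,{\cal E}[\mathbb 1/2].$$

Apply $\Lambda$ to both sides. Since the larger eigenvalue of a qubit state is at least $1/2$, we obtain

$$\det{\cal E}'[\rho]\ \ge\ \frac\kappa2\,\det{\cal E}[\rho]. \tag{6}$$

If $\kappa>0$, an output that is pure at the later time was therefore pure at the earlier one.

Let $\kappa_t$ be the minimum of $\kappa$ over the channels ${\cal E}'={\cal E}_{t;\phi}$. If $\kappa_t=0$, there are nonzero $\eta,\phi$ with $\langle\eta|U_t|j\rangle\phi=0$ for $j=0,1$. The two binary forms $\langle\eta|\mapsto\det\langle\eta|U_t|j\rangle$ then have a common root. Their resultant is analytic in $t$ and nonzero at $t=0$. Hence $\kappa_t>0$ outside a discrete set of times.

We call an orthonormal basis $\{|0\rangle,|1\rangle\}$ of the qubit a *frame*. In any frame, define the following operators on ${\cal H}_R$:

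$$a_t=\langle0|U_t|0\rangle,\qquad b_t=\langle1|U_t|0\rangle,\qquad T_t=a_t^{-1}b_t .$$

The inverse exists outside a discrete set of times, since $a_0=\mathbb 1$. Let $\delta(T,\phi)=\min_{\mu\in\mathbb C}\|(T-\mu)\phi\|$. For normalized $\phi$,

$$\det{\cal E}_{t;\phi}[|0\rangle\langle0|]=\|a_t\phi\|^2\min_\mu\|a_t(T_t-\mu)\phi\|^2 .$$

This lies between $\|a_t^{-1}\|^{-4}\delta(T_t,\phi)^2$ and $\delta(T_t,\phi)^2$. At almost every cut, Eq. (6) thus gives

$$\delta(T_s,\phi)\le\sqrt{2/\kappa_t}\;\|a_s^{-1}\|^{2}\,\delta(T_t,\phi)\qquad\text{for all }\phi\in{\cal H}_R. \tag{7}$$

### 3.2 A commutative algebra

Equation (7) constrains approximate eigenvectors as well as exact ones, and these detect the Jordan structure. A related idea underlies the eigenschemes of [11].

**Lemma.** *If $\delta(X,\phi)\le C\,\delta(T,\phi)$ for all $\phi$, then $X$ is a polynomial in $T$.*

*Proof.* Fix a Jordan basis of $T$. Consider one chain, with $(T-\lambda)e_k=e_{k-1}$ for $0\le k<r$ and $e_{-1}=0$. The vector $\phi(y)=\sum_ky^ke_k$ satisfies $(T-\lambda-y)\phi(y)=O(y^r)$. By hypothesis, there are scalars $\gamma(y)$ with $X\phi(y)=\gamma(y)\phi(y)+O(y^r)$.

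The $e_0$ coordinate of $X\phi(y)$ is a polynomial $\beta(y)$, and it equals $\gamma(y)+O(y^r)$. Replacing $\gamma$ by $\beta$ and comparing powers of $y$ shows that $X=\beta(T-\lambda)$ on the chain.

For two chains with the same eigenvalue and lengths $r\ge r'$, apply the hypothesis to the sum of their vectors $\phi(y)$. It shows that their polynomials agree modulo $y^{r'}$. Hermite interpolation over the distinct eigenvalues now gives a single polynomial. ∎

Write $\mathbb C[T]$ for the algebra of polynomials in $T$. The dimension of $\mathbb C[T_t]$ takes its maximal value $d$ outside a discrete set of times. By the Lemma, the operators $\mathbb 1,T_t,\dots,T_t^{d-1},T_s$ are linearly dependent at almost every cut. After denominators are cleared, this is the vanishing of analytic minors, so it holds identically.

Consequently, in each frame there is one commutative algebra

$${\cal A}=\mathbb C[T_t]\qquad\text{for all }t\text{ outside a discrete set}. \tag{8}$$

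It contains every $T_s$, and therefore all Taylor coefficients of $T_s$ at $s=0$.

### 3.3 Identities at second order

For a vector of operators $\mathbf X$, let $X_z$ and $X_\pm=X_x\pm iX_y$ denote its components in the frame under consideration. Define the Hermitian vector $\mathbf F=-i\,\mathbf B\times\mathbf B$, so that $F_z=-i[B_x,B_y]$ and $F_+=[B_z,B_+]$.

The diagonal blocks of $H$ are $B_0\pm B_z$, and $\langle1|H|0\rangle=B_+$. Expanding $U_t$ gives

$$T_t=-itB_++\frac{t^2}{2}\,(G+2F_+)+O(t^3),\qquad G=[B_0,B_+]+\{B_z,B_+\}. \tag{9}$$

By (8), $B_+$ commutes with $G+2F_+$.

Exchanging $|0\rangle$ and $|1\rangle$ sends $B_+$ to $B_-$ and $B_z$ to $-B_z$. In this *opposite frame*, $G+2F_+$ is replaced by $(-G+2F_+)^\dagger$. Hence $B_+$ commutes with $G$ and $F_+$ separately. In every frame we therefore have

$$[B_+,[B_z,B_+]]=0,\qquad [B_+,[B_0,B_+]]=2B_+F_+ . \tag{10}$$

To compare neighbouring frames, let *frame $x$*, for $x\in\mathbb C$, consist of the normalized vectors $|0\rangle+x|1\rangle$ and $|1\rangle-\bar x|0\rangle$. Denoting components in that frame by a superscript, we have

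$$X(x)\equiv X_+-2xX_z-x^2X_-=(1+|x|^2)X_+^{(x)},\qquad X'(x)=-2\big(X_z^{(x)}-\bar xX_+^{(x)}\big). \tag{11}$$

## 4. Non-markovian evolution in arbitrary registers

We now show that $H$ has the form (4) or (5). We split ${\cal H}_R$ into blocks, determine $H$ on each block, and then find which blocks can coexist.

### 4.1 Invariant blocks

The map $X\mapsto[B_+,X]$ is invertible on operators that connect different generalized eigenspaces of $B_+$. The right-hand sides of (10) commute with $B_+$. It follows that $B_z$ and $B_0$ commute with every spectral projection $\Pi$ of $B_+$, in every frame.

Continue $\Pi$ to a holomorphic Riesz projection $\Pi(x)$ of $B(x)$, for small $x$. By (11) and the previous observation, $B'(x)$ commutes with $\Pi(x)$. Differentiating $[B(x),\Pi(x)]=0$ then shows that $\Pi'$ commutes with $B(x)$, and hence with $\Pi$. Together with $\Pi'=\Pi\Pi'+\Pi'\Pi$, this gives $\Pi'=0$.

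Thus $\Pi$ commutes with $B(x)$ for all small $x$, and so with all of $B_0,B_x,B_y,B_z$. By Schur's lemma, $B_+$ has a single eigenvalue on each subspace that is irreducible under these four Hermitian operators. That eigenvalue is $c_+$, where $\mathbf c\in\mathbb R^3$ is the normalized trace of $\mathbf B$ on the subspace.

Grouping subspaces with equal $\mathbf c$ gives an orthogonal invariant decomposition

$${\cal H}_R=\bigoplus_{\mathbf c}{\cal H}_{\mathbf c}.$$

On ${\cal H}_{\mathbf c}$, the vector $\mathbf N=\mathbf B-\mathbf c$ has $N_+$ nilpotent in every frame. Every cut of $H$ is a cut of its restriction, so Sec. 3 applies to each block.

In Secs. 4.2 and 4.3 we work on one block with $\mathbf N\ne0$. Then $N_+\neq0$ in every frame. Indeed, if $N_+=0$, then $N(x)=-2xN_z$ is nilpotent, which forces the Hermitian operator $N_z$ to vanish too.

### 4.2 Unentangled trajectories

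We show that **${\cal A}=\mathbb C[N_+]$ for a dense set of frames.**

Put $u_t=e^{-it\mathbf c\cdot\boldsymbol\sigma}$ and $|j_t\rangle=u_t|j\rangle$. Define

$$\tilde a_t=\langle0_t|U_t|0\rangle,\qquad \tilde b_t=\langle1_t|U_t|0\rangle,\qquad \tilde T_t=\tilde a_t^{-1}\tilde b_t=-itN_++O(t^2).$$

For small $t\ne0$, $\tilde T_t$ is an invertible Möbius function of $T_t$, so it also generates ${\cal A}$. Let $L$ be the common kernel of all the $\tilde b_t$.

An eigenvector $\phi$ of a generator of ${\cal A}$ is an eigenvector of every $T_t$. Hence $U_t|0\rangle\phi=(|0\rangle+x_t|1\rangle)\otimes a_t\phi$ for small $t$. Applying $\langle1|-x_t\langle0|$ to the Schrödinger equation gives

$$i\dot x_t\,a_t\phi=B(x_t)\,a_t\phi .$$

The only eigenvalue of $B(x)$ is $c(x)$. So $i\dot x_t=c(x_t)$ with $x_0=0$, which is also the equation for the ray of $|0_t\rangle$. Therefore $\phi\in L$, and $\tilde T_t$ is nilpotent.

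In frame $x$, the space $L$ is the common kernel of the matrix polynomials

$$(\langle1_t|-x\langle0_t|)\,U_t\,(|0\rangle+x|1\rangle).$$

These span a finite-dimensional space, so finitely many values of $t$ suffice. Thus $\dim L$ is constant except at finitely many directions of $|0\rangle$. Call the other frames *regular*. Near a regular frame, every vector of $L$ extends to a holomorphic family of vectors in the neighbouring spaces $L$.

Start from a regular frame and choose a nilpotent generator $M=\tilde T_{t_1}$ of ${\cal A}$. It is nonzero because $N_+\in{\cal A}$. Choose $e_0,e_1$ with $Me_1=e_0\neq0$ and $Me_0=0$.

Every $\tilde T_t$ is a polynomial in $M$ without constant term. Hence $\tilde T_te_0=0$ and $\tilde T_te_1=\nu(t)e_0$, where $\nu$ is analytic, $\nu(0)=0$ and $\nu(t_1)=1$. With $\phi_t=\tilde a_te_0$, this says

$$U_t|0\rangle e_0=|0_t\rangle\phi_t,\qquad \langle1_t|U_t|0\rangle e_1=\nu(t)\phi_t . \tag{12}$$

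For all sufficiently small $h>0$, we have $\nu'(h)\ne0$ and the frame $\{|0_h\rangle,|1_h\rangle\}$ is regular. We now restart the evolution in that frame.

By (12), $\phi_h$ belongs to the space $L$ of the new frame. Extend it to a holomorphic family $\xi(x)$, with $\xi(0)=\phi_h$ and

$$(\langle1_{h+t}|-x\langle0_{h+t}|)\,U_t\,(|0_h\rangle+x|1_h\rangle)\,\xi(x)=0 .$$

Differentiating at $x=0$ shows that the vector $\Theta=|1_h\rangle\phi_h+|0_h\rangle\xi'(0)$ satisfies $\langle1_{h+t}|U_t\Theta=\phi_{h+t}$.

By (12), the vector $U_h|0\rangle e_1-\nu(h)\Theta$ has no $|1_h\rangle$ component. It therefore equals $|0_h\rangle e$ for some $e$, and

$$\langle1_{h+t}|U_t|0_h\rangle e=[\nu(h+t)-\nu(h)]\,\phi_{h+t}.$$

In the new frame we thus have

$$\tilde T_t\phi_h=0,\qquad \tilde T_te=[\nu(h+t)-\nu(h)]\phi_h,\qquad N_+e=i\nu'(h)\phi_h\ne0 .$$

Fix a small $t\neq0$ and write $N_+=P(\tilde T_t)$, where $P(0)=0$. Since $\tilde T_t^2e=0$ and $N_+e\ne0$, we must have $P'(0)\neq0$. So $P$ is invertible as a power series, and the nilpotent generator $\tilde T_t$ is a polynomial in $N_+$.

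The regular starting frame was arbitrary and $h$ can be arbitrarily small, which proves the claim.

### 4.3 Emergence of a spin one-half

Let $r\ge2$ be the largest nilpotency index of $N_+$ over all frames. By (11), $N_+^{r-1}\ne0$ on an open dense set of frames. There the powers $\mathbb 1,\dots,N_+^{r-1}$ are independent, so membership in their span is a closed condition.

By Sec. 4.2 and (9), $G+2F_+\in\mathbb C[N_+]$ throughout this open set. The opposite frame has the same index, so $-G+2F_+\in\mathbb C[N_+]$ as well. Hence, on this set of frames,

$$F_+\in\mathbb C[N_+],\qquad G\in\mathbb C[N_+]. \tag{13}$$

*Commutation relations.* Since $F_+$ is traceless, near such a frame we can write

$$F(x)=\sum_{k=1}^{r-1}g_k(x)N(x)^k, \tag{14}$$

with holomorphic coefficients. In frame $x$ this implies $[N_z,N_+^{r-1}]=(r-1)g_1(x)N_+^{r-1}$. Commutation with a Hermitian operator has real eigenvalues. So $g_1(x)$ is both real and holomorphic, and equals a constant $g$.

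The relation $[N_z,N_+]\in N_+\mathbb C[N_+]$ also shows that $N_z$ preserves every $\ker N_+^l$. Differentiating (14) at $x=0$ gives

$$F_z-gN_z=\sum_{k\ge2}\Big[g_k(0)\sum_{i+j=k-1}N_+^iN_zN_+^j-\tfrac12g_k'(0)N_+^k\Big].$$

Every term on the right maps $\ker N_+^l$ into $\ker N_+^{l-1}$. The left side is therefore nilpotent. It is also Hermitian, so it vanishes.

This argument applies, with the same $g$, to an open set of directions of the $z$ axis. Hence $\mathbf F=g\mathbf N$. If $g=0$, the components of $\mathbf N$ commute, and $N_+$ is normal and nilpotent, hence zero. So $g\ne0$, and $\mathbf S=\mathbf N/g$ obeys the angular momentum commutation relations.

*Allowed spins.* Put $K=B_0-2\mathbf c\cdot\mathbf S$. Using $[\mathbf c\cdot\mathbf S,S_+]=c_zS_+-c_+S_z$, the second identity in (10) becomes

$$[S_+,[S_+,K]]=-2gS_+^2 .$$

Multiply by $S_-^2$ and take the trace. Since $[S_+,[S_+,S_-^2]]=4(2S_z^2-S_x^2-S_y^2)$, we get

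$$4\,{\rm Tr}\big[K(2S_z^2-S_x^2-S_y^2)\big]=-2g\,{\rm Tr}\big[S_-^2S_+^2\big].$$

The left side sums to zero over the three cyclic permutations of the axes, while each trace on the right is non-negative. Thus $S_+^2=0$, and only the spins $0$ and $1/2$ occur. In particular, $\{S_z,S_+\}=0$.

*The remaining term.* We now have $G=g[K,S_+]+4gc_zS_++2c_zc_+$. By (13), and because a commutator is traceless, $[K,S_+]=\alpha S_+$ for some number $\alpha$. This number is real, so $[K,S_-]=-\alpha S_-$. It follows that $K$ commutes with $[S_+,S_-]=2S_z$.

This holds for a dense set of axes, so $[K,\mathbf S]=0$. Each block therefore has the form (5), where we now allow $\mathbf S=0$ to include the blocks with $\mathbf N=0$.

### 4.4 Compatibility of different blocks

On a block, $U_t=(u_t\otimes v_t)\,e^{-igt\boldsymbol\sigma\cdot\mathbf S}$ for a unitary $v_t$, which cancels in $T_t$. The exchange factor alone gives $T_t=\frac12(1-e^{2igt})S_+$. Writing $u_{jk}=\langle j|u_t|k\rangle$, and using $\det u_t=1$ and $S_+^2=0$, we find

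$$T_t=\mu(t)+\zeta(t)S_+,\qquad \mu=\frac{u_{10}}{u_{00}},\qquad \zeta=\frac{1-e^{2igt}}{2u_{00}^2}. \tag{15}$$

Consider two blocks with $\mathbf c\neq\mathbf c'$. In this subsection, primes label the second block.

*The fields are collinear.* In each block choose a unit vector annihilated by its $S_+$, and prepare $R$ in their equal superposition. The input $|0\rangle$ evolves into the equal mixture of $u_t|0\rangle$ and $u'_t|0\rangle$. This is pure exactly when $|0\rangle$ is an eigenvector of $u_t^\dagger u_t'$.

By (6), at almost every cut each eigenvector of $u_t^\dagger u'_t$ is an eigenvector of $u_s^\dagger u'_s$. These matrices therefore commute, and by analyticity they commute for all $s,t$. Their first- and second-order Taylor coefficients are $i(\mathbf c-\mathbf c')\cdot\boldsymbol\sigma$ and, up to a multiple of the identity, $i(\mathbf c\times\mathbf c')\cdot\boldsymbol\sigma$. Since the two vectors are orthogonal and the first is nonzero, $\mathbf c\times\mathbf c'=0$.

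All the vectors $\mathbf c$ thus lie along one axis $\mathbf n$. If $\mathbf S=0$ on every block, $H$ has the form (4).

*A block with spin must be alone.* Suppose that $\mathbf S\neq0$ on the first block. Write $\mathbf c=\gamma\mathbf n$ and $\mathbf c'=\gamma'\mathbf n$, with $\gamma\neq\gamma'$. Choose a frame in which $\mathbf n=(\sin\epsilon,0,\cos\epsilon)$. For small $\epsilon$, Eq. (15) gives $\mu=\frac\epsilon2(1-e^{2i\gamma t})+O(\epsilon^3)$, and hence

$$y(t)\equiv\frac{\mu'(t)-\mu(t)}{\zeta(t)}=\epsilon\,\Gamma(t)+O(\epsilon^3),\qquad \Gamma(t)=\frac{1-e^{2i(\gamma'-\gamma)t}}{1-e^{2igt}} .$$

Take a normalized doublet $e_\uparrow,e_\downarrow$ in the first block, with $S_+e_\downarrow=e_\uparrow$. Take a unit vector $e'$ in the second block with $S'_+e'=0$. For $\phi=e'+e_\uparrow+y(t)e_\downarrow$,

$$(T_s-\mu'(s))\phi=\epsilon\,\zeta(s)[\Gamma(t)-\Gamma(s)]\,e_\uparrow+O(\epsilon^2).$$

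Consequently,

$$\delta(T_t,\phi)=O(\epsilon^2),\qquad \delta(T_s,\phi)=\frac{|\epsilon\,\zeta(s)|}{\sqrt2}\,|\Gamma(t)-\Gamma(s)|+O(\epsilon^2).$$

Outside a discrete set of times, $\zeta$ has a nonzero limit as $\epsilon\to0$, and the constant in (7) stays bounded. So $\Gamma(s)=\Gamma(t)$ at almost every cut, and $\Gamma$ is constant. As $\gamma'\ne\gamma$, this requires $\gamma'-\gamma=g$.

Repeating the argument with $-\mathbf n$ in place of $\mathbf n$ gives $\gamma-\gamma'=g$, a contradiction. There is therefore no second block, and $H$ has the form (5).

Together with Sec. 2, this proves our first result.

**Theorem 1.** *Let a qubit be coupled to any finite-dimensional system by a constant Hamiltonian $H$ with $\Delta>0$. The following are equivalent.*

1. *The set of cuts has positive Lebesgue measure.*
2. *$H$ is a static dephasing (4) or a single-spin exchange (5).*
3. *A CP intermediate map exists for every state $\omega$, pure or mixed, and all $0\le s\le t\le\tau=\pi/(2\Delta)$.*

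*When these conditions hold, $\tau$ cannot be replaced by a larger time, even if only positive maps and pure states are required.*

For any other Hamiltonian, the cuts form a closed set of measure zero. No time interval, however short and wherever placed, is then divisible for all preparations. Examples are XY coupling, exchange between detuned qubits, exchange with a spin larger than $1/2$ or with several spins, and dephasing with $[B,K]\ne0$.

The preparation that obstructs a division may depend on $(s,t)$. The theorem does not classify divisibility for one prescribed state of a large register. For given $(s,t)$, however, the obstruction is stable: by compactness, it persists on an open set of states $\omega$.

## 5. Indivisible two-qubit gates

When $R$ is a single qubit, we can drop the assumption of a constant Hamiltonian and also control the exceptional preparations.

Any instant in any unitary implementation of a two-qubit gate $U$ defines a splitting $U=WV$, where $V$ is the part already performed. We write ${\cal E}_{U;\phi}$ and ${\cal E}_{V;\phi}$ for the corresponding maps on the first qubit. A gate is *entangling* unless it is a product of one-qubit gates, possibly times SWAP. Two gates are *locally equivalent* if they differ by one-qubit gates before and after.

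The exceptional entangling gates will be

$$e^{-i\theta\,\sigma^z\otimes\sigma^z},\qquad {\rm SWAP}\,e^{-i\theta\,\sigma^z\otimes\sigma^z}\quad(0<\theta\le\tfrac\pi4),\qquad e^{-i\theta\,{\rm SWAP}}\quad(0<|\theta|<\tfrac\pi2). \tag{16}$$

Each has a splitting into two entangling parts, with a CP intermediate map for every partner state. For the first and third families, take $V$ to be the same gate with half the angle and use Sec. 2. For the second, take $V=e^{-i\theta\sigma^z\otimes\sigma^z/2}$. The output of ${\cal E}_{U;\omega}$ depends only on the input populations, which $V$ preserves, so $\Lambda={\cal E}_{U;\omega}$ works. Local equivalence preserves this property.

### 5.1 A quadratic form for each gate

Let $Y=\sigma^y\otimes\sigma^y$. Following Wootters [12] and Makhlin [13], define

$$M_U=YU^{T}YU,\qquad f_U(\psi,\phi)=(\psi\otimes\phi)^TYM_U(\psi\otimes\phi).$$

The matrix $M_U$ is unitary and $YM_U$ is symmetric. The form $f_U$ is quadratic in each argument. For unit vectors, $|f_U|$ is the concurrence of the output, so

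$$\det{\cal E}_{U;\phi}[|\psi\rangle\langle\psi|]=\tfrac14|f_U(\psi,\phi)|^2 . \tag{17}$$

Up to a phase, every gate is $k_1Ak_2$, with $k_1,k_2\in SU(2)\otimes SU(2)$ and $A=\exp(-i\sum_\alpha\theta_\alpha\sigma^\alpha\otimes\sigma^\alpha)$ [14]. The matrix $A$ is diagonal in the Bell basis, and $M_U$ equals $k_2^{-1}A^2k_2$ up to a phase.

The diagonal sign matrices in the Bell basis are $\pm\mathbb 1$, $\pm\sigma^\alpha\otimes\sigma^\alpha$, and their products with SWAP. In particular, if $M_U$ is scalar then $U$ is not entangling.

If $M_U$ has exactly two distinct eigenvalues, then $A$ is, up to a phase, a sign matrix times $e^{-i\vartheta P}$. Here $P$ projects onto one or two Bell vectors. One Bell vector gives the third family in (16), and two give the first or second. Hence, for an entangling gate not locally equivalent to one in (16), **$M_U$ has at least three distinct eigenvalues.**

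For such a gate, $f_U(\cdot,\phi)$ is a nonzero form for every $\phi\neq0$. Otherwise $U(\mathbb C^2\otimes\phi)$ would be a plane of product vectors, hence of the form $\mathbb C^2\otimes\chi$ or $\chi\otimes\mathbb C^2$. By unitarity, $U$ or ${\rm SWAP}\,U$ would then be a controlled unitary up to one-qubit gates. So $U$ would be non-entangling or would belong to one of the first two families.

### 5.2 Five preparations suffice

Let $U$ be such a gate. Suppose that a positive intermediate map from ${\cal E}_{V;\phi}$ to ${\cal E}_{U;\phi}$ exists for five distinct pure states $\phi$.

For each of them, ${\cal E}_{U;\phi}$ has a mixed output, so $\kappa>0$ in (6). By (17), $f_V(\cdot,\phi)/f_U(\cdot,\phi)$ is a bounded rational function on the Riemann sphere, and hence a constant.

The $2\times2$ minors of the coefficients of these two forms are homogeneous quartics in $\phi$. They have five distinct roots, so they vanish identically. Thus $f_V(\cdot,\phi)=\lambda(\phi)f_U(\cdot,\phi)$ for every $\phi$. Since $f_U(\cdot,\phi)$ is never the zero form, $\lambda$ is holomorphic on the sphere, and is constant.

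The quadratic form with matrix $Y(M_V-\lambda M_U)$ therefore vanishes on all product vectors. These form the irreducible quadric $\Psi^TY\Psi=0$, so

$$M_V=\lambda M_U+\mu\,\mathbb 1$$

for some $\mu\in\mathbb C$.

Because $M_V$ is unitary, every eigenvalue $z$ of $M_U$ satisfies

$$|\lambda|^2+|\mu|^2+2\,{\rm Re}(\lambda\bar\mu z)=1 .$$

A straight line meets the unit circle in at most two points, and there are at least three eigenvalues. Hence $\lambda\mu=0$.

If $\lambda=0$, then $M_V$ is scalar and $V$ is not entangling. If $\mu=0$, then $V^TYV=\lambda V^TW^TYWV$, so $M_W$ is scalar and $W$ is not entangling. This proves our second result.

**Theorem 2.** *Let $U$ be an entangling two-qubit gate.*

1. *If $U$ is locally equivalent to a gate in (16), it has a splitting into two entangling parts with a CP intermediate map for every state of the partner qubit.*
2. *Otherwise, for every splitting $U=WV$ into two entangling parts, a positive intermediate map exists for at most four pure states of the partner qubit.*

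No choice of control pulses on the two qubits avoids the second alternative. Along a continuous path from $\mathbb 1$ to $U$, the instants at which $V$ is non-entangling and those at which $W$ is non-entangling form two disjoint, nonempty closed sets. They cannot cover the whole interval. So there is always an open set of instants to which the bound of four states applies.

## 6. Memory and quantum processing

The rhythm proposed in [4] now has a precise form. A two-qubit gate outside (16) is a single beat for each of its qubits, in the sense of Theorem 2.

The exceptions include CNOT, the controlled phases of the quantum Fourier transform, and $\sqrt{\rm SWAP}$. For the Ising and exchange couplings that generate them, the gate time has a different meaning: it is the longest time for which the evolution stays divisible. For $H=J\sigma^z\otimes\sigma^z$, Eq. (3) gives $\tau=\pi/(4|J|)$, the time of a CNOT up to one-qubit gates. For exchange, $\tau$ is the time of a full swap.

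Theorem 1 also tells us when all the qubits of a register are divisible at once.

**Corollary.** *Consider three or more qubits with a constant Hamiltonian made of one- and two-body terms, whose interaction graph is connected. Every qubit has a set of cuts of positive measure if and only if, for suitable local axes, $H$ is a classical Ising Hamiltonian,*

$$H={\rm const}+\sum_ih_i\sigma_i^z+\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z .$$

*Proof.* An Ising Hamiltonian has the form (4) for every qubit.

Conversely, suppose that qubit $i$ sees the form (5). Then $\mathbf S$ is a sum of traceless one-qubit operators, one vector for each neighbour. The commutation relations hold for each summand separately, so each neighbour contributes a spin $1/2$. Two neighbours would produce a spin of at least $1$.

Thus $i$ has exactly one neighbour $j$, with a coupling matrix of rank three. Qubit $j$ cannot then see the form (4), so it too has a single neighbour. This contradicts connectedness. Every qubit therefore sees the form (4), and $H$ commutes with one Pauli operator on each qubit. ∎

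Finally, it was suggested in [4] that the non-markovianity of single qubits accounts for the power of quantum computation. In the sense of divisibility, it is not needed for preparing a universal resource.

Under $H=J\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j$, with the other qubits in any product state, the coherence of qubit $i$ is multiplied by

$$\prod_{j\ \text{neighbour of}\ i}\big(\cos2Jt-i\langle\sigma_j^z\rangle\sin2Jt\big).$$

The modulus of this factor does not increase up to $t=\pi/(4|J|)$. At that time, a square lattice prepared along $x$ has reached the cluster state up to local rotations, and this state is universal for measurement-based computation [15]. Every qubit is CP-divisible throughout the preparation.

A CP-divisible process can still show memory when it is probed at several times [5]. Our results leave open what role that finer kind of memory plays in computation.
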